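\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ax}[1]{(\mathsf{#1})}
\newcommand{\dash}{\text{-}}
\newcommand{\st}{\; | \;}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\ideal}{\mathcal{I}}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\eps}{\varepsilon}

\title[Upper bounds for chains of random degrees]%
{Algorithmic randomness, Turing ideals, and upper bounds for chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable chain of 2-random Turing degrees has a 2-random upper bound. The corresponding statement for $n$-randomness fails for every $n \geq 3$: there is a chain of arithmetically random reals with no 3-random upper bound. We also construct a strictly increasing chain of 2-random reals, none of which computes a real that is random relative to the first. In particular, an ideal generated by random reals need not be generated by the columns of a single random real. These results answer three questions of Barmpalias.
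\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an element of Cantor space, with columns $\alpha_0, \alpha_1, \ldots$, and let $\ideal(\alpha)$ be the Turing ideal of reals computable from finitely many of these columns. If $\alpha$ is random, the joins $\alpha_0 \oplus \cdots \oplus \alpha_n$ form a chain of random reals that generates $\ideal(\alpha)$, and $\alpha$ is a random upper bound for that chain. Ideals of this kind have served as $\omega$-models for measure theory since the work of Yu and Simpson \cite{yu:simpson}. For example, if $\alpha$ is 2-random, then $\ideal(\alpha)$ satisfies the principle $\ax{2\dash RAN}$ that there is a 2-random relative to each set. Avigad, Dean, and Rute \cite{adr} proved that this principle, together with $\Sigma_2$ collection, is equivalent to a form of the dominated convergence theorem.

In the problem list \cite{problems}, Barmpalias asks to what extent all chains of sufficiently random reals look like this. There are three questions.
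\begin{enumerate}
\item Can each chain of random reals in the Turing degrees be combined into one random real?
\item Is each ideal generated by random reals of the form $\ideal(\alpha)$ for a random $\alpha$?
\item Can a chain of 2-random reals generate an ideal that contains no $x$-random real, for $x$ in the ideal?
\end{enumerate}
We take the first to ask, of a countable chain, whether some random real computes all its members. For 2-randomness, this is the same as asking that the chain be contained in $\ideal(\alpha)$ for a 2-random $\alpha$. The third cannot be meant for every $x$ in the ideal, since the two halves of a random real are random relative to each other. We take $x$ to range over the chain.

For 1-randomness, the first question is answered by the Ku\v{c}era--G\'acs theorem \cite{kucera,gacs}, which puts every real below a 1-random one. That argument is not available for 2-randomness, since no 2-random computes $0'$. The known positive results assume relative randomness. Miyabe \cite{miyabe} showed that if all finite joins from a sequence of reals are random, then the whole join becomes random after finitely many bits of each term are changed. An unpublished result of Barmpalias and Zhang, recorded in \cite[Proposition 1.2]{problems}, also gives a partial answer under a hypothesis of relative randomness. In a general chain $x_0 \leq_T x_1 \leq_T \cdots$, however, $x_{n+1}$ need not split into $x_n$ and an independent part. Moreover, the reductions may be partial, the sequence of their indices may be arbitrarily complicated, and the randomness deficiencies may be unbounded.

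We prove that, nonetheless, every countable chain of 2-random reals has a 2-random upper bound (Theorem~\ref{main:thm}). This is optimal in the hierarchy of $n$-randomness: there is a chain, whose members are as random as one likes, that has no 3-random upper bound (Theorem~\ref{three:thm}). The answer to the third question is yes (Theorem~\ref{sparse:thm}), and it follows that the answer to the second is no. In fact, the answer to the second remains negative for ideals that satisfy $\ax{n\dash RAN}$ for every $n$.

Our starting point is the idea behind \cite[Proposition 3.4 and Theorem 4.3]{adr}. A process that converges almost everywhere may have no computable rate of convergence, but the halting problem can often find a finite point at which to cut it off with an error as small as we please. When the errors are summable, a 2-random point is affected by only finitely many of them. In \cite{adr} this is applied to the open sets making up a $G_\delta$ set, along the lines of the effective regularity theorems of Kurtz \cite{kurtz} and Kautz \cite{kautz}. We apply it to the density of the output of a Turing functional. This lets us convert a supply of candidates for $x_n$ into a supply of candidates for $x_{n+1}$ while wasting almost no measure.

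The reader is expected to know the basic theory of algorithmic randomness, as presented in \cite{dh}. Section~\ref{convergence:section} contains the convergence lemma and two elementary companions, and Section~\ref{bound:section} uses them to construct upper bounds. Section~\ref{columns:section} treats the second and third questions. Section~\ref{n:section} turns to $n$-randomness for $n \geq 3$.

Several other ingredients come from earlier work. Replacing a code whenever a test destroys it is the method of G\'acs \cite{gacs}. Allocating intervals to the outputs of a functional goes back to Zvonkin and Levin \cite{zl}, and we approximate $0'$ by Dekker's true stages. Constructions that reuse measure after a failed attempt appear in \cite{kurtz,bdl}. The maps $x \mapsto x \circ a$ of the last two sections, with $a$ a computable injection, were used by Barmpalias and Zhang \cite{bz} to obtain one-way functions on the reals.

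\section{Convergence and Turing functionals}
\label{convergence:section}

We write $\mu$ for the uniform measure on $2^\omega$ and $\lambda$ for Lebesgue measure on $[0,1]$, and identify an irrational point of $[0,1]$ with its binary expansion. The letters $y$ and $\xi$ denote finite binary strings, and $[\xi]$ is the set of reals extending $\xi$. A \emph{functional} is a computable map $\Phi$ from strings to strings that preserves $\subseteq$. For a real $v$, we let $\Phi(v) = \bigcup_s \Phi(v \res s)$, which may be finite or infinite. Fix a standard list $(\Phi_e)$ of functionals representing all Turing reductions.

A real is \emph{$n$-random} if it is Martin-L\"of random relative to $0^{(n-1)}$. Besides van Lambalgen's theorem, we will often use the following two facts about a real $x$ that is Martin-L\"of random relative to $Z$. If the sets $G_i$ are uniformly $\Sigma^{0,Z}_1$ and $\sum_i \mu(G_i) < \infty$, then $x$ is in only finitely many $G_i$. And if $a : \omega \to \omega$ is a $Z$-computable injection, then $x \circ a$ is again random relative to $Z$.

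Fix a functional $\Phi$ and a clopen set $A$. A \emph{plan} consists of an integer $N \geq 1$ and a function $h$ from strings of length $N$ to positive rationals. We extend $h$ to longer strings, and to reals, by reading the first $N$ bits. A string $y$ is \emph{overloaded} if $|y| \geq N$ and
\[
 \mu \{ v \in A \st \Phi(v) \supseteq y \} > h(y) 2^{-|y|}.
\]
Let $O$ be the set of reals with an overloaded initial segment. This is a $\Sigma^0_1$ set, uniformly in $\Phi$, $A$, and the plan.

\begin{lemma}
\label{plan:lemma}
There is a procedure, computable in $0'$, which takes $\Phi$, $A$, and a rational $\eps > 0$, and returns a plan such that $\int h \, d\mu \leq \mu(A) + \eps$ and $\mu(O) \leq \eps$.
\end{lemma}

\begin{proof}
The first condition is decidable and the second is $\Pi^0_1$, so it is enough to show that such a plan exists. Let $d(y) = 2^{|y|} \mu \{ v \in A \st \Phi(v) \supseteq y\}$. This is a nonnegative supermartingale, so $d(x \res k)$ converges for almost every $x$. By Egorov's theorem there is an $N \geq 1$ such that
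\[
 \mu \{ x \st \exists k \geq N \; (d(x \res k) > d(x \res N) + \eps/2) \} \leq \eps.
\]
For $|y| = N$, choose a rational $h(y)$ between $d(y) + \eps/2$ and $d(y) + \eps$. Then $O$ is contained in the displayed set. Since the sets $\{v \in A \st \Phi(v) \supseteq y\}$ with $|y| = N$ are disjoint, $\int h \, d\mu \leq \mu(A) + \eps$.
\end{proof}

We will have to act on guesses about $0'$, and hence on bad plans. The next lemma forces a functional to respect any plan at all.

\begin{lemma}
\label{trim:lemma}
From $\Phi$, $A$, and a plan, one can compute a functional $\Theta$ with the following properties:
\begin{enumerate}
\item $\Theta(\xi) \subseteq \Phi(\xi)$, with equality if no initial segment of $\Phi(\xi)$ is overloaded.
\item If $|y| \geq N$, then $\mu \{ v \in A \st \Theta(v) \supseteq y \} \leq h(y) 2^{-|y|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_{y,s} = \{ v \in A \st \Phi(v \res s) \supseteq y\}$, and say that $y$ is overloaded at $s$ if $|y| \geq N$ and $\mu(A_{y,s}) > h(y)2^{-|y|}$. Let $\Theta(\xi)$ be the longest $y$ such that, for some $s \leq |\xi|$, we have $y \subseteq \Phi(\xi \res s)$ and no initial segment of $y$ is overloaded at $s$. This is a functional satisfying (1). The set in (2) is contained in the increasing union of the sets $A_{y,s}$ for which $y$ is not overloaded at $s$.
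\end{proof}

From now on an \emph{interval} is a half-open interval with rational endpoints, unless we say it is open. Given finitely many disjoint intervals $I_j$, each labelled with a string $y_j$, define their \emph{density} to be the step function on $2^\omega$ given by
\[
 \sum_j \lambda(I_j) \, 2^{|y_j|} \, 1_{[y_j]}.
\]
Its integral is the total length of the intervals. The density is unchanged if we subdivide an interval and copy its label. It is also unchanged if we \emph{split} an interval labelled $y$, which means cutting it into halves labelled $y0$ and $y1$.

\begin{lemma}
\label{balance:lemma}
Suppose an interval $I$ is partitioned into finitely many intervals whose labels extend $y$. Suppose that for each $y' \supseteq y$, those whose labels extend $y'$ have total length at most $\lambda(I) 2^{|y| - |y'|}$. Then one can effectively subdivide the intervals and extend their labels so that the density becomes that of the single interval $I$ labelled $y$.
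\end{lemma}

\begin{proof}
Let $L$ be the greatest length of a label. Working upward from $y$, we make the inequality an equality for every $y'$ of length at most $L$. It is an equality for $y$. If it is an equality for $y'$, then at most half of the length in question has labels extending $y'0$, and likewise for $y'1$. So the intervals labelled exactly $y'$ can be shared out between $y'0$ and $y'1$ to give each exactly half. This does not affect the inequality for any other string. At the end all labels have length $L$, and they are equally distributed above $y$.
\end{proof}

\section{Upper bounds for chains of 2-randoms}
\label{bound:section}

\begin{theorem}
\label{main:thm}
If $x_0 \leq_T x_1 \leq_T \cdots$ are 2-random, then there is a 2-random $z$ such that $x_n \leq_T z$ for every $n$.
\end{theorem}

We will describe a computable process that does not depend on the chain. It passes points of $[0,1)$ up a tree of nodes, and a path through the tree spells out a possible sequence of reductions. As a point travels, it prints a string for each node it has reached. The desired $z$ will follow the path belonging to the chain, printing $x_n$ for the $n$th node, while avoiding an open set $U$ that covers the points that are not 2-random.

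A node asks its parent for more points whenever its supply runs out, as may happen when $U$ swallows them. Since we only have approximations to $U$, many requests are mistaken, and the points must later be given back. By then they may have printed more bits, which cannot be erased. Lemmas~\ref{trim:lemma} and \ref{balance:lemma} allow us to give them back with their original density, so that mistakes cost nothing. Lemma~\ref{plan:lemma} ensures that correct requests cost very little.

The process depends on an integer $c$. Uniformly in $c$, choose a set $U \subseteq [0,1]$ that is $\Sigma^0_1$ relative to $0'$, has measure at most $2^{-c}$, and contains every point that is not 2-random, including the rationals. Let $(k_t)$ be a computable enumeration of $0'$ without repetitions, and let $\kappa_t$ consist of the first $k_t$ bits of the characteristic function of $\{k_0, \ldots, k_t\}$. A stage $t$ is \emph{true} if $k_s > k_t$ for all $s > t$. Let $U_t$ be the union of the open rational intervals enumerated into $U$ in $t$ steps with oracle $\kappa_t$. There are infinitely many true stages, and along them $\kappa_t$ increases to $0'$ and $U_t$ increases to $U$.

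A \emph{node} is a finite sequence of pairs $(e,\ell)$ of natural numbers. The empty sequence is the root, and the parent of any other node $J$ is obtained by deleting its last pair. If that pair is $(e,\ell)$, write $\Phi_J = \Phi_e$ and $\ell_J = \ell$. Computably assign positive rationals $w_J$ to the nodes other than the root, so that $\sum_J w_J \leq 2^{-c}$.

At each moment $[0,1)$ is partitioned into finitely many intervals, called \emph{cells}. Each cell has a \emph{record}, of one of the forms
\[
 y_0, r_1, y_1, \ldots, r_k, y_k \qquad \text{or} \qquad y_0, r_1, y_1, \ldots, y_{k-1}, r_k.
\]
Here the $r_i$ are loans, to be defined in a moment. The string $y_0$ is the cell's \emph{label for the root}, and $y_i$ is its \emph{label for} the node that received the loan $r_i$. A cell with a record of the second form is \emph{waiting}. A cell with a record of the first form is \emph{held} by the node to which its last label belongs, and is either \emph{free} or \emph{discarded}. When a cell is subdivided, the pieces inherit its record and status. Only free cells are ever split, and splitting extends the last label. Initially there is one free cell, $[0,1)$, held by the root with the empty label.

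There are four kinds of \emph{action}, each of which remains \emph{in force} until it is undone.

\emph{Discarding.} A free cell is marked as discarded.

\emph{Ordering.} A node $J$ other than the root places an order $o$, specifying a clopen set $A_o$. If $J$ has $k$ earlier orders in force, we set $\eps_o = 2^{-\ell_J - k - 1}$.

\emph{Planning.} An order $o$ of $J$ is assigned a plan $(N_o, h_o)$. We then write $O_o$ and $\Theta_o$ for the set and the functional that Section~\ref{convergence:section} associates to $\Phi_J$, $A_o$, and this plan.

\emph{Lending.} A loan $r$ to $J$, for a planned order $o$ of $J$, consists of a free cell $I_r$ held by the parent of $J$ whose last label $y_r$ has length at least $N_o$. We append $r$ to the record of this cell, which is then waiting, and set
\[
 \theta_r = \lambda(I_r) 2^{|y_r|} / h_o(y_r).
\]

Given such a loan, let $\Xi_r$ be the decidable set of minimal strings $\xi$ such that $|\xi| \geq \ell_J$, $[\xi] \subseteq A_o$, and $\Theta_o(\xi) \supseteq y_r$. By Lemma~\ref{trim:lemma}, $\sum_{\xi \in \Xi_r} \theta_r 2^{-|\xi|} \leq \lambda(I_r)$. To \emph{deliver} $\xi \in \Xi_r$ is to cut an interval of length $\theta_r 2^{-|\xi|}$ from the left end of the part of $I_r$ that still has a record ending in $r$, and append $\xi$ to its record. This interval, the \emph{parcel} for $r$ and $\xi$, becomes a free cell held by $J$. Deliveries, subdivisions, and splittings do not count as actions.

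Actions are always undone in the reverse of the order in which they were taken. To undo a discard, make the points concerned free again. To undo an order or a plan, delete it. When a loan $r$ for $o$ is to be undone, all later actions have been undone already. So each cell inside $I_r$ either is waiting, with a record ending in $y_r, r$, or is free, with a record ending in $y_r, r, \xi$ for some string $\xi$. Give it the provisional label $y_r$ in the first case and $\Theta_o(\xi)$ in the second. Extend the provisional labels by Lemma~\ref{balance:lemma}, applied to $I_r$ and $y_r$, and replace the part of each record from $y_r$ onward by the resulting label. These cells are now free and held by the parent.

We keep track of the process with four kinds of step function. For an order $o$, let
\begin{align*}
 f_o(x) & = \textstyle\sum \{ \theta_r \st r \text{ is a loan for } o \text{ and } y_r \subset x \}, \\
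 g_o(v) & = \textstyle\sum \{ \theta_r \st r \text{ is a loan for } o \text{ that has delivered some } \xi \subset v \},
\end{align*}
where the sums range over loans in force. For a node $J$, consider the cells that have a label for $J$, equipped with that label. Let $p_J$ be the density of those that are free and held by $J$. Let $u_J$ be the density of the others, which have either been discarded at $J$ or lent to a child of $J$.

Stage $t$ consists of the following steps.
\begin{enumerate}
\item Undo all actions in force that were taken at stages $s < t$ with $k_s > k_t$.
\item For each loan $r$ in force, deliver all strings in $\Xi_r$ of length at most $t$ that it has not yet delivered.
\item Subdivide the free cells at the endpoints of the intervals making up $U_t$, and discard those whose interiors lie in $U_t$.
\item For each order $o$ without a plan, placed by $J$ say, run the procedure of Lemma~\ref{plan:lemma} on $\Phi_J$, $A_o$, $\eps_o$ for $t$ steps with oracle $\kappa_t$. If it returns a plan, assign that plan to $o$.
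\item Treat each planned order $o$ in turn, as follows. Let $J$ be the node that placed it. Split the free cells held by the parent of $J$ until their last labels have a common length $L$, which is at least $N_o$ and at least $|y_r|$ for every loan $r$ for $o$. For each $y$ of length $L$, lend as much as possible of the free cells labelled $y$, subject to keeping $f_o \leq w_J$. Subdivide a cell if necessary.
\item For each of the first $t$ nodes $J$ other than the root, let $A$ be the clopen set of all $v$ such that $p_J(v) = 0$ and $g_o(v) = w_J$ for every order $o$ of $J$ with $v \in A_o$. If $A$ is nonempty, let $J$ place an order for $A$.
\end{enumerate}

The stages whose actions are still in force have increasing values of $k_s$, so step (1) does remove a final segment of the list of actions. Call an action \emph{permanent} if it is taken at a true stage. Permanent actions are never undone, they can be listed using $0'$, and at the end of a true stage all actions in force are permanent. Every permanent order eventually receives a permanent plan, which satisfies the conclusion of Lemma~\ref{plan:lemma}. Note also that at the end of each stage, if $o$ is a planned order of $J$ and $J^-$ is the parent of $J$, then
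\begin{equation}
\label{greedy:eq}
 \text{for every } x, \quad f_o(x) = w_J \quad \text{or} \quad p_{J^-}(x) = 0.
\end{equation}

\begin{lemma}
\label{invariant:lemma}
The process is well defined. At every moment $p_\rt + u_\rt = 1$, and for every other node $J$ we have $p_J + u_J = \sum_o g_o$, summed over the orders of $J$ in force.
\end{lemma}

\begin{proof}
We prove a more precise statement by induction on the operations performed. The labels for the root have density $1$; and for each loan $r$ in force, the labels that immediately follow $r$ in the records have density $\theta_r$ on the cylinders of the strings $r$ has delivered, and density $0$ elsewhere.

A delivery adds exactly the right amount. Apart from deliveries, only splitting and undoing a loan affect the labels in question. Each of these takes an interval with a constant record up to a certain label, and replaces that label by a family of labels with the same density. So the statement is preserved.

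It remains to check that Lemma~\ref{balance:lemma} applies when a loan $r$ for $o$ is undone. All provisional labels extend $y_r$. If $y'$ properly extends $y_r$, the cells with a provisional label extending $y'$ are those whose last label $\xi$ follows $r$ and satisfies $\Theta_o(\xi) \supseteq y'$. By the inductive hypothesis, the density of these last labels is at most $\theta_r$, and it vanishes outside $\{ v \in A_o \st \Theta_o(v) \supseteq y' \}$. By Lemma~\ref{trim:lemma}, the total length of the cells is therefore at most
\[
 \theta_r h_o(y_r) 2^{-|y'|} = \lambda(I_r) 2^{|y_r| - |y'|}. \qedhere
\]
\end{proof}

We now say what a point prints. Define the \emph{output} of a point for each node that has a label in its record, working backward through the record. For the node with the last label, the output is that label. If the output for $J$ is $y$, and the point came to $J$ by a loan for the order $o$, then the output for the parent of $J$ is $\Theta_o(y)$.

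\begin{lemma}
\label{output:lemma}
As long as a point keeps a label for $J$, its output for $J$ changes only by being extended.
\end{lemma}

\begin{proof}
Since functionals preserve $\subseteq$, it is enough to consider the last node that has a label both before and after an operation. Splitting extends its label. A delivery changes its output from $y_r$ to $\Theta_o(\xi) \supseteq y_r$. When a loan is undone, its old output is the provisional label, which the new label extends. The other operations do not change outputs.
\end{proof}

The next lemma says that the process uses little measure beyond what $U$ takes from it. Let $E_c$ be the set of $x$ such that $p_\rt(x) = 0$ at the end of some true stage. This set is $\Sigma^0_1$ relative to $0'$, uniformly in $c$.

\begin{lemma}
\label{account:lemma}
We have $\mu(E_c) \leq 3 \cdot 2^{-c}$. For each node $J$ other than the root, $\sum_o \mu(A_o) < \infty$, where $o$ ranges over the permanent orders of $J$.
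\end{lemma}

\begin{proof}
Each discard or loan makes a fixed contribution to $u_J$ for as long as it is in force. So, while any given action remains in force, $u_J$ is at least what it was when that action was taken. In particular, $u_J$ is nondecreasing from the end of one true stage to the end of the next.

Consider the situation at the end of a true stage, and let $J$ be a node other than the root. Suppose $v \in A_o$ for exactly $m \geq 1$ orders $o$ of $J$. When the last of these was placed, we had $p_J(v) = 0$, and $g_o(v) = w_J$ for each of the other $m-1$. By Lemma~\ref{invariant:lemma}, $u_J(v) \geq (m-1) w_J$ at that time, and hence now. Integrating gives
\begin{equation}
\label{orders:eq}
 w_J \sum_o \mu(A_o) \leq w_J + \int u_J \, d\mu.
\end{equation}
Since $\int u_J \, d\mu \leq 1$, this proves the second claim.

Let $s_J$ be the total length of the loans to $J$. The loans for an order $o$ have total length
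\[
 \sum_r \theta_r h_o(y_r) 2^{-|y_r|} = \int f_o h_o \, d\mu \leq w_J (\mu(A_o) + \eps_o),
\]
because the plans in force are correct. Since $\sum_o \eps_o \leq 1$, inequality (\ref{orders:eq}) yields $s_J \leq 2 w_J + \int u_J \, d\mu$.

Now let $J$ be any node, and let $\delta_J$ be the total length of the discarded cells it holds. With $J'$ ranging over the children of $J$, we have
\[
 \int u_J \, d\mu = \delta_J + \sum_{J'} s_{J'} \leq \delta_J + \sum_{J'} \left( 2 w_{J'} + \int u_{J'} \, d\mu \right).
\]
Only finitely many nodes have received loans, so we can iterate this inequality, starting from the root, to obtain
\[
 \int u_\rt \, d\mu \leq \sum_J \delta_J + 2 \sum_J w_J \leq 3 \cdot 2^{-c}.
\]
Here we have used the fact that the discarded cells are disjoint and, apart from their endpoints, contained in $U$. Finally, $E_c$ is the increasing union, over the true stages, of the sets on which $u_\rt = 1$.
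\end{proof}

We are ready to bring in the chain. For $n \geq 1$, choose $e_n$ so that $\Phi_{e_n}(x_n) = x_{n-1}$. Since $x_0$ is 2-random, Lemma~\ref{account:lemma} allows us to fix $c$ with $x_0 \notin E_c$. Let $J_0$ be the root. Given $J_{n-1}$, let $J_n$ be its child with last pair $(e_n, \ell_n)$, where $\ell_n$ is large enough that
\begin{enumerate}
\item[(a)] $x_{n-1} \notin O_o$ for every permanent order $o$ of $J_n$, with its permanent plan; and
\item[(b)] for each $i < n$, the string $\Phi_{e_{i+1}} \circ \cdots \circ \Phi_{e_n}(x_n \res \ell_n)$ has length at least $n$.
\end{enumerate}
Clearly (b) holds for all large $\ell_n$. So does (a). Indeed, the union of the sets $O_o$ belonging to the child with last pair $(e_n,\ell)$ has measure at most $2^{-\ell}$ and is $\Sigma^0_1$ relative to $0'$, uniformly in $\ell$, so $x_{n-1}$ lies in only finitely many of these unions. By (a) and Lemma~\ref{trim:lemma}, if $o$ is a permanent order of $J_n$, then $\Theta_o$ agrees with $\Phi_{e_n}$ on initial segments of $x_n$.

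Let $K_0 = [0,1)$. For $n \geq 1$, let $K_n$ be the union of all parcels for pairs $r, \xi$ such that $r$ is a permanent loan to $J_n$ and $\xi \subset x_n$.

\begin{lemma}
\label{supply:lemma}
For every $n$, the set $K_n$ is a finite union of intervals, and $p_{J_n}(x_n) > 0$ at the end of every sufficiently late true stage.
\end{lemma}

\begin{proof}
For $n = 0$ this holds because $x_0 \notin E_c$. Let $n \geq 1$, and assume the claim for $n-1$. By Lemma~\ref{account:lemma} and the 2-randomness of $x_n$, there are only finitely many permanent orders $o$ of $J_n$ with $x_n \in A_o$. Consider one of them. It eventually has a permanent plan, so by (\ref{greedy:eq}) and the inductive hypothesis, $f_o(x_{n-1}) = w_{J_n}$ at the end of some true stage. After that, no further loan $r$ for $o$ can have $y_r \subset x_{n-1}$.

Since $x_n \in A_o$ and $\Theta_o(x_n) = x_{n-1}$, a permanent loan $r$ for $o$ eventually delivers an initial segment of $x_n$ if and only if $y_r \subset x_{n-1}$, and in that case it delivers exactly one. So $o$ contributes finitely many parcels to $K_n$, and $g_o(x_n) = w_{J_n}$ at all sufficiently late true stages. Orders with $x_n \notin A_o$ contribute nothing to $K_n$, which proves the first claim.

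At a sufficiently late true stage, step (6) considers $J_n$ but places no order containing $x_n$. By what we have just shown, the only possible reason is that $p_{J_n}(x_n) > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Suppose that at some moment of a true stage, after step (1), a cell has a label for $J_n$ that is an initial segment of $x_n$. Then the cell is contained in $K_n$. This is trivial for $n = 0$. Otherwise, it reached $J_n$ in a parcel of a permanent loan, and its label has only been extended since then.

This has two consequences. First, $K_{n+1} \subseteq K_n$, because a loan $r$ contributing to $K_{n+1}$ has $y_r \subset x_n$. Second, by Lemma~\ref{supply:lemma}, at the end of every sufficiently late true stage $t$ the set $K_n$ contains a free cell, which is disjoint from $U_t$. By compactness, there is a point $z \notin U$ lying in the closure of every $K_n$. This $z$ is 2-random, and in particular irrational. Since $K_n$ is a finite union of rational intervals, $z \in K_n$ for every $n$.

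For $m \geq 1$, let $t_m$ be the stage at which the parcel of $K_m$ containing $z$ is delivered, with label $\xi_m \subset x_m$, and let $t_0 = 0$. The stages $t_m$ increase strictly for $m \geq 1$, and $z$ keeps a label for $J_m$ from its delivery onward. Fix $n$. With oracle $z$ we can compute the record of $z$, and hence its output for $J_n$, at the end of every stage $t \geq t_n$. By Lemma~\ref{output:lemma}, these outputs form an increasing sequence of strings. For $m > n$, immediately after the delivery at stage $t_m$, the output is
\[
 \Phi_{e_{n+1}} \circ \cdots \circ \Phi_{e_m}(\xi_m).
\]
This is an initial segment of $x_n$, and by (b) it has length at least $m$, since $|\xi_m| \geq \ell_m$. So the union of the outputs is $x_n$, and $x_n \leq_T z$.
\end{proof}

\begin{corollary}
Every countable directed set of 2-random degrees has a 2-random upper bound, and the ideal it generates is contained in $\ideal(\alpha)$ for some 2-random $\alpha$. Every maximal chain of 2-random degrees has cofinality $\omega_1$.
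\end{corollary}

\begin{proof}
Apply Theorem~\ref{main:thm} to a cofinal sequence to get an upper bound $z$. Let $\alpha$ have $z$ as its first column, and let the remaining columns together be 2-random relative to $z$. Then $\alpha$ is 2-random and strictly above $z$. This also shows that a maximal chain has no countable cofinal subset. Its cofinality is at most $\omega_1$ because each degree has only countably many predecessors.
\end{proof}

\section{Ideals generated by columns}
\label{columns:section}

If $\alpha$ is 1-random, then by van Lambalgen's theorem $\ideal(\alpha)$ contains a real that is random relative to any given member. We now show that a chain of 2-randoms need not have this property. The idea is to cut off computations at points computable from $0'$, as in \cite{adr}, and then to hide bits only at those points.

\begin{theorem}
\label{sparse:thm}
Every 2-random $X$ computes the members of a chain $x_0 <_T x_1 <_T \cdots$ of 2-random reals such that $X$ computes no real that is 1-random relative to $x_0$.
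\end{theorem}

\begin{proof}
Let $R_i = \{ 2 \langle i, m \rangle \st m \in \omega\}$, and let
\[
 m_k(s) = \sum_{e \leq k} \mu \{ x \st |\Phi_e(x \res s)| \geq k^2 \}.
\]
This is computable, nondecreasing in $s$, and at most $k+1$. We enumerate a set $C$ using movable markers, where marker $k = \langle i, j \rangle$ is only placed on elements of $R_i$. If marker $k$ is on $c_k$ at stage $s$, it \emph{needs attention} if $m_k(s) > m_k(c_k) + 2^{-k}$. At stage $s$, take the least $k$ such that marker $k$ is not in place or needs attention. Remove all markers from $k$ onward, put marker $k$ on a number greater than $s$ and all numbers used so far, and enumerate every smaller unmarked number into $C$.

Marker $k$ receives attention at most $(k+1)2^k$ times, and so it is placed at most $1 + (k+1)^2 2^k$ times. Let $c_k$ now denote its final position. The complement of $C$ is $\{c_0 < c_1 < \cdots\}$, which meets each $R_i$ in an infinite set and contains no odd number. Since $m_k(s) \leq m_k(c_k) + 2^{-k}$ for all $s$, the set
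\[
 G_k = \{ x \st \exists e \leq k \; (|\Phi_e(x)| \geq k^2 > |\Phi_e(x \res c_k)|) \}
\]
has measure at most $2^{-k}$. These sets are uniformly $\Sigma^0_1$ relative to $0'$, so $X$ is in only finitely many of them.

Let $b_n$ be a computable injection with range $C \cup \bigcup_{i < n} R_i$, and let $x_n = X \circ b_n$. Each $x_n$ is 2-random, and $x_n \leq_T x_{n+1} \leq_T X$. The bits of $X$ on $R_n \setminus C$ form a real that is computable from $x_{n+1} \oplus 0'$ and, by van Lambalgen's theorem, random relative to $x_n \oplus 0'$. So $x_n <_T x_{n+1}$.

Suppose $v = \Phi_e(X)$ is infinite. For all large $k$ we have $v \res k^2 \subseteq \Phi_e(X \res c_k)$. From $k$ and the number of times marker $k$ is placed, we can compute $c_0, \ldots, c_k$. Given also $X(c_0), \ldots, X(c_{k-1})$ and the oracle $x_0$, we can compute $X \res c_k$, because all other numbers below $c_k$ are in $C$. Thus the prefix-free complexity of $v \res k^2$ relative to $x_0$ is $O(k)$, and $v$ is not 1-random relative to $x_0$.
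\end{proof}

\begin{corollary}
There is an ideal, generated by a strictly increasing chain of 2-random reals, which contains no real that is 1-random relative to any member of the chain. This ideal is not of the form $\ideal(\alpha)$ for any 1-random $\alpha$.
\end{corollary}

\section{Chains of $n$-randoms}
\label{n:section}

The proof of Theorem~\ref{main:thm} depends on the fact that a mistaken guess about $0'$ is eventually refuted. In this section we show that the theorem itself fails one level higher. The point is that an upper bound has to compute $x_0$ by one fixed functional, and a later reduction in the chain can wait for that functional and then diagonalize against it.

Given a computable partition of $\omega$ into finite intervals of size at least two, called \emph{blocks}, say that a real is \emph{varied} if it is not constant on any block.

\begin{lemma}
\label{diag:lemma}
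Given such a partition, a functional $\Psi$, and a rational $\eps > 0$, the oracle $0''$ can find an index for a computable injection $a : \omega \to \omega$ such that
\[
 S = \{ z \st \text{$z$ computes a varied $u$ with $\Psi(z) = u \circ a$} \}
\]
has measure at most $3 \eps$.
\end{lemma}

\begin{proof}
Let $G_n = \{ z \st |\Psi(z)| \geq n \}$. These sets decrease, so there are a rational $q$ and an $n_0$ such that $\mu(G_n) > q$ for all $n$ and $\mu(G_{n_0}) \leq q + \eps$. This is a $\Pi^0_2$ condition, so $0''$ can find such a pair.

Using $q$ and $n_0$, we define $a$ computably in stages. At each point its domain is a finite initial segment of $\omega$, and its range is a union of blocks. At stage $s$, the indices $e \leq s$ reserve distinct blocks outside the range, each keeping the block it already has, if any. Each $e$ also has a clopen set of \emph{marked} reals, initially empty.

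Treat each $e \leq s$ in turn. Let $B$ be its block, and let $T$ be the clopen set of reals $z$, not marked for $e$, such that $|\Psi(z \res s)| \geq n_0$ and $\Phi_e(z \res s)$ is defined and nonconstant on $B$. If $\mu(T) \leq 3\eps$, do nothing. Otherwise, let $[0,n)$ be the current domain of $a$, and let $D = [n, n + |B|)$. Search for a clopen set $F \subseteq G_{n_0} \cap G_{n + |B|}$ with $\mu(F) > q$. Since $T$ and $F$ are both contained in $G_{n_0}$, we have $\mu(T \cap F) > 2 \eps$.

For $z \in T \cap F$, at most half of the bijections $\pi : D \to B$ make $\Phi_e(z) \circ \pi$ agree with $\Psi(z)$ on $D$. This is because exchanging two points of $B$ at which $\Phi_e(z)$ has different values destroys agreement. So we can find a $\pi$ for which the set of $z \in T \cap F$ with a disagreement has measure greater than $\eps$. Extend $a$ by $\pi$, mark this set for $e$, and let $e$ reserve a new block. End the stage by extending $a$ onto one further block that is neither used nor reserved.

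Let $S_e$ be the set of $z$ such that $\Phi_e(z)$ is a varied real and $\Psi(z) = \Phi_e(z) \circ a$. No element of $S_e$ is ever marked for $e$. Each $e$ acts at most $1/\eps$ times, and after its last action its sets $T$ increase, have measure at most $3\eps$, and cover $S_e$. Hence $\mu(S_e) \leq 3 \eps$ for every $e$.

We have $S = \bigcup_e S_e$. If $\mu(S) > 3\eps$, then some finite union $\bigcup_{e < m} S_e$ has measure greater than $3\eps$. Approximating by clopen sets, we find disjoint clopen sets $H_e$ such that $\bigcup_{e<m} (H_e \cap S_e)$ still has measure greater than $3\eps$. The functional that acts as $\Phi_e$ on $H_e$ then has an index $e'$ with $\mu(S_{e'}) > 3 \eps$, a contradiction.
\end{proof}

The set $S$ is $\Sigma^0_3$, uniformly in the partition and the indices of $\Psi$ and $a$. We will use the theorem of Kurtz and Kautz that, from an index for a $\Sigma^0_3$ set $S$ and a rational $\delta > 0$, one can compute an index for a superset that is $\Sigma^0_1$ relative to $0''$ and has measure less than $\mu(S) + \delta$; see \cite[Section 6.8]{dh}.

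\begin{theorem}
\label{three:thm}
For every oracle $Z$, there is a chain $x_0 <_T x_1 <_T \cdots$ with the following properties:
\begin{enumerate}
\item Each $x_n$ is arithmetically random, and 1-random relative to $Z$.
\item For all $n$ and $k$, $x_{n+1}$ computes a real that is $k$-random relative to $x_n$.
\item No 3-random real computes every $x_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $i = \langle e, j \rangle$, partition $\omega$ into blocks of sizes $i+4, i+5, \ldots$. Apply Lemma~\ref{diag:lemma} to this partition, with $\eps = 2^{-j}$ and with $\Psi(z)$ the $i$th column of $\Phi_e(z)$. Call the resulting injection and set $a_i$ and $S_i$. Each $a_i$ is computable, and the sequence $(a_i)$ is computable from $0''$.

With probability at least $1/2$, every column $X_i$ of a real $X$ is varied for the $i$th partition. Choose such an $X$, and a real $Y$, so that $X \oplus Y$ is 1-random relative to $Z \oplus 0^{(\omega)}$. Let $v_n$ be the real whose $i$th column is $X_i$ for $i < n$ and $X_i \circ a_i$ for $i \geq n$. Put $x_0 = v_0$, and in general
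\[
 x_n = v_n \oplus Y_0 \oplus \cdots \oplus Y_{n-1}.
\]
Since $a_n$ is computable, $x_n \leq_T x_{n+1}$. Both $x_n$ and $x_n \oplus Y_n$ are obtained by composing $X \oplus Y$ with an injection computable from $0''$, so both are 1-random relative to $Z \oplus 0^{(\omega)}$. This gives (1). By van Lambalgen's theorem for $k$-randomness, $Y_n$ is $k$-random relative to $x_n$, which gives (2) and shows that the chain is strictly increasing.

Suppose $z$ computes every $x_n$, and fix $e$ with $\Phi_e(z) = x_0$. For each $i$, the $i$th column of $\Phi_e(z)$ is $X_i \circ a_i$, and $z$ computes the varied real $X_i$. So $z \in S_{\langle e, j \rangle}$ for every $j$. These sets are contained in sets of measure at most $4 \cdot 2^{-j}$ that are uniformly $\Sigma^0_1$ relative to $0''$. Hence $z$ is not 3-random.
\end{proof}

This chain also strengthens the negative answer to the second question. The obstruction used in Section~\ref{columns:section} is not the only one.

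\begin{corollary}
There is an ideal, generated by a chain of arithmetically random reals, which is an $\omega$-model of $\ax{n\dash RAN}$ for every $n$ but is not of the form $\ideal(\alpha)$ for any 1-random $\alpha$.
\end{corollary}

\begin{proof}
Take the ideal generated by the chain of Theorem~\ref{three:thm}. It satisfies each $\ax{n\dash RAN}$ by (2). Suppose it is $\ideal(\alpha)$, where $\alpha$ is 1-random. Miller and Yu \cite{miller:yu} proved that a 1-random real computable from a 3-random real is itself 3-random, so every finite join of columns of $\alpha$ is 3-random. By the theorem of Miyabe \cite{miyabe} quoted in the introduction, relativized to $0''$, we can change finitely many bits in each column of $\alpha$ to obtain a 3-random real. That real computes every member of the ideal, contrary to (3).
\end{proof}

Combining the Ku\v{c}era--G\'acs theorem with Theorems~\ref{main:thm} and \ref{three:thm}, we obtain the answer to the first question at every level.

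\begin{theorem}
For $n \geq 1$, the following are equivalent:
\begin{enumerate}
\item Every countable chain of $n$-random degrees has an $n$-random upper bound.
\item $n \leq 2$.
\end{enumerate}
\end{theorem}

\end{document}
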